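# The prismatic cochain algebra of a curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the associative algebra of integral $p$-adic cochains on an algebraic curve. For a smooth proper curve over the integers of a sufficiently large $p$-adic field, the $A_{\mathrm{inf}}$-cochains are quasi-isomorphic to an explicit $A_\infty$-algebra which is defined over $\mathbb Z[q]$ and depends only on the genus. In genus at least two, a specialization of this algebra is formal exactly when $p$ divides $(q-1)^{p-1}$. In particular, the de Rham, crystalline and Hodge–Tate cochains are formal without inverting any prime. We also prove formality, over any noetherian local ring, for the Ext-algebras of simple collections of connections or Higgs bundles on a curve.

## 1 Introduction

This paper concerns the multiplicative structure of integral $p$-adic cohomology at the level of cochains. To a smooth proper scheme $\mathfrak X$ over a ring of $p$-adic integers, Bhatt, Morrow and Scholze [BMS1] attach an algebra $R\Gamma_{A_{\mathrm{inf}}}(\mathfrak X)$ which specializes to the de Rham, crystalline and étale cochains. For a curve, its cohomology ring is that of a closed surface. We ask what the higher products are.

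In characteristic zero such questions are answered by the formality theorem of Deligne, Griffiths, Morgan and Sullivan [DGMS], which has a rational crystalline counterpart [Ols]. Formality with coefficients underlies the theorems of Goldman–Millson [GM] and Simpson [Sim] that moduli of connections and Higgs bundles have quadratic singularities.

Less is known integrally. Ekedahl [Eke] found smooth projective varieties with non-zero Massey products modulo $p$. Cirici and Horel [CH] prove partial formality with coefficients prime to the residue characteristic, for varieties of Tate type. Neither result decides the case of a curve with $p$-adic coefficients.

We settle that case. The higher products turn out to be governed by the formal group law $z_1+z_2+(q-1)z_1z_2$.

### 1.1 Statement

Fix $g\ge1$. In the ring of non-commutative power series $\mathbb Z[h]\langle\!\langle x_1,y_1,\dots,x_g,y_g\rangle\!\rangle$, define $\rho_h$ by
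$$
1+h\rho_h=\prod_{i=1}^g(1+hx_iy_i)(1+hy_ix_i)^{-1}. \tag{1}
$$
Its quadratic part is $\omega=\sum_i[x_i,y_i]$.

Let $\Sigma$ be a closed oriented surface of genus $g$, and regard the $x_i,y_i$ as dual to a symplectic basis of $H^1(\Sigma)$. The part of $\rho_h$ of degree $n$ is then a map $m_n\colon(H^1)^{\otimes n}\to H^2$. These maps make $H^*(\Sigma;\mathbb Z[h])$ a minimal, strictly unital $A_\infty$-algebra (§2.2). For an element $h$ of a commutative ring $R$, we write $H_g(h)$ for its specialization to $R$.

Let $K$ be a complete, algebraically closed extension of $\mathbb Q_p$ whose tilt $K^\flat$ is spherically complete. Every complete extension of $\mathbb Q_p$ embeds in such a field. Put $A_{\mathrm{inf}}=W(\mathcal O_{K^\flat})$. Let $q\in A_{\mathrm{inf}}$ be the Teichmüller lift of a compatible system $(1,\zeta_p,\zeta_{p^2},\dots)$ of primitive roots of unity, and put $\mu=q-1$.

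**Theorem A.** *Let $\mathfrak X$ be a smooth proper curve of genus $g\geq 1$ over $\mathcal O_K$, with connected fibres.*

1. *There is a quasi-isomorphism of associative $A_{\mathrm{inf}}$-algebras*
$$R\Gamma_{A_{\mathrm{inf}}}(\mathfrak X)\simeq H_g(\mu).$$
*In particular, the left side depends only on $g$.*
2. *Let $R$ be a commutative $A_{\mathrm{inf}}$-algebra. Then $R\Gamma_{A_{\mathrm{inf}}}(\mathfrak X)\otimes^{\mathbb L}R$ is formal over $R$ if and only if $g=1$ or $\mu^{p-1}\in pR$.*
3. *The de Rham and Hodge–Tate cochain algebras of $\mathfrak X$ are formal over $\mathcal O_K$, and the crystalline cochain algebra of $\mathfrak X_{\mathcal O_K/p}$ is formal over $A_{\mathrm{crys}}$. For $g\ge2$, the algebra $R\Gamma_{A_{\mathrm{inf}}}(\mathfrak X)$ itself is not formal.*

*Remark.* The algebra $R\Gamma_{A_{\mathrm{inf}}}(\mathfrak X)$ is the Frobenius twist of the prismatic cochain algebra [BS, §17]. The latter is therefore $H_g(q^{1/p}-1)$.

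For de Rham cohomology we can allow coefficients and a general local base. Recall that a $\lambda$-connection is an operator $\nabla\colon E\to E\otimes\Omega^1$ with $\nabla(fe)=f\nabla e+\lambda\,e\otimes df$. It is a connection if $\lambda=1$ and a Higgs field if $\lambda=0$.

**Theorem B.** *Let $R$ be a noetherian local ring with residue field $k$, let $\lambda\in R$, and let $C$ be a smooth projective curve over $R$ with geometrically connected fibres. Let $E_1,\dots,E_s$ be vector bundles with $\lambda$-connections such that $\operatorname{Hom}_\nabla(E_{i,k},E_{j,k})$ is $k$ for $i=j$ and zero otherwise. Put $E=\bigoplus E_i$. Then the dg algebra*
$$R\Gamma\bigl(C,\ \mathcal End\,E\xrightarrow{\nabla}\mathcal End\,E\otimes\Omega^1\bigr)$$
*is formal over $R$, compatibly with its idempotents.*

**Corollary 1.1.**

1. *For a smooth projective geometrically connected curve over a perfect field $k$ of characteristic $p$, the crystalline cochain algebra is formal over $W(k)$.*
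2. *Over an algebraically closed field of any characteristic, let $F$ be a polystable $\lambda$-connection on a smooth projective connected curve. Its deformation groupoid is that of the origin in the quotient stack $[\{u\in\operatorname{Ext}^1_\nabla(F,F):u^2=0\}/\operatorname{Aut}F]$.*

All statements concern associative algebras. We make no claim about $E_\infty$-structures, or about compatibility with Frobenius. The hypothesis on $K^\flat$ enters only through Lemma 5.2, and we have not removed it.

### 1.2 The relation $\rho_h$

At $h=0$, the series $\rho_h$ is the preprojective relation of the quiver with one vertex and $g$ loops. At $h=1$ it is the multiplicative preprojective relation of Crawley-Boevey and Shaw [CBS]. Additive and multiplicative preprojective algebras are known to differ in small characteristic for certain Dynkin quivers [CBK, KS].

The logarithm of the formal group law $z_1+z_2+hz_1z_2$ is
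$$
\ell_h(z)=h^{-1}\log(1+hz)=\sum_{n\ge1}\frac{(-h)^{n-1}}{n}z^n. \tag{2}
$$
We shall characterize $\rho_h$, up to an integral change of variables, by the property that $\ell_h(\rho_h)$ is a sum of commutators. For $h=q-1$, this formal group is the pullback to the $q$-de Rham prism of Drinfeld's formal group on the prismatization of $\operatorname{Spf}\mathbb Z_p$ [Dri].

**Outline of method.** Part I is algebraic. A minimal $A_\infty$-structure on the cohomology of a surface is a single non-commutative power series, and §3 gives a normal form for such series. In §4 we turn this into a criterion for recognizing $H_g(h)$ from a map to the cochains of the surface group.

Part II checks the criterion. Modulo $\mu$, the map from $A_{\mathrm{inf}}$-cochains to étale cochains factors through the cohomology of a single Zariski sheaf, and a sheaf on a curve has no $H^2$. Theorem B uses the same normal form together with a residue calculation.

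The normal-form argument is an integral version of one familiar in characteristic zero. There it gives symplectic expansions of surface groups [Mas] and formality for 2-Calabi–Yau algebras [VdB, BGV, Dav]. The idea of taking the trace of an obstruction goes back to Mukai [Muk]. The non-formality in Theorem A uses Schedler's computation of torsion in Hochschild homology [Sch].

**Higher dimensions?** Ekedahl's examples warn against expecting a general integral formality theorem. Our argument uses dimension one twice: the minimal model has a single relation, and Zariski cohomology vanishes in degree two.

# Part I. Algebraic aspects

## 2 Background material

### 2.1 Conventions

Ground rings are commutative, and *torsion-free* means torsion-free over $\mathbb Z$. Differential graded $R$-algebras form a model category in which every object is fibrant [SS]. This model category presents $E_1$-algebras over $R$ [Lur, §7.1.4]. An algebra is *formal* if it is quasi-isomorphic to its cohomology algebra.

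### 2.2 $A_\infty$-structures and relations

Let $S=Re_1\times\dots\times Re_s$. Until §6, the reader may take $s=1$.

We say that a graded algebra $H=H^0\oplus H^1\oplus H^2$ is *of surface type* if:

- $H^0=S$, and $H^2$ is free on elements $\varepsilon_i\in e_iH^2e_i$, one for each $i$;
- each $e_iH^1e_j$ is free of finite rank;
- the product $H^1\times H^1\to H^2$, followed by $\varepsilon_i\mapsto1$, is a perfect pairing.

Choose bases of the modules $e_iH^1e_j$. For each basis element $u_v$, introduce an arrow $v=e_ive_j$. Let $T$ be the completed path algebra over $R$ on these arrows, filtered by the ideals $T_{\ge n}$ of paths of length at least $n$. Write $T^S=\bigoplus_i e_iTe_i$.

Consider a minimal $A_\infty$-structure on $H$ for which the $e_i$ are strict units. On inputs of positive degree, $m_n$ has output of degree $2+a$, where $a$ is the number of inputs from $H^2$. So the only operations are maps $(H^1)^{\otimes n}\to H^2$, and the $A_\infty$-equations put no condition on them.

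Such a structure is therefore an element $\rho=\sum_i\rho_i\in T^S_{\ge2}$, which we call its *relation*. We denote the structure by $H(\rho)$. The quadratic part $\omega=\sum\omega_{vw}vw$ of $\rho$ records the product of $H$, so the matrix $(\omega_{vw})$ is invertible. The algebra $H(\omega)$ is $H$ with no higher products.

To fix signs, we declare the dual bar construction of $H(\rho)$ to be the complete dg algebra
$$
T\langle\!\langle t_1,\dots,t_s\rangle\!\rangle,\qquad \deg t_i=-1,\qquad dt_i=-\rho_i .
$$
Isomorphisms of these dg algebras correspond to isomorphisms of $A_\infty$-algebras. In particular,
$$
H(\rho)\cong H(\phi\rho)\cong H(\rho u) \tag{3}
$$
for every filtered $S$-automorphism $\phi$ of $T$ and every unit $u\in T^S$.

Now let $\mathcal A$ be a dg algebra, equipped with a homomorphism from $S$, whose cohomology is $H$. Write
$$
\mathcal A\boxtimes T=\bigoplus_{i,j}e_i\mathcal Ae_j\,\widehat\otimes\,e_iTe_j .
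$$
A strictly unital $A_\infty$-morphism $H(\rho)\to\mathcal A$ is a solution of the Maurer–Cartan equation $d\alpha+\alpha^2=0$ in $\mathcal A\boxtimes T\langle\!\langle t_i\rangle\!\rangle$, of degree one and with no constant term.

**Lemma 2.1.** *There is a relation $\rho$ and a quasi-isomorphism $H(\rho)\to\mathcal A$. Let $J$ be the closed ideal generated by $\rho$. There is $\alpha\in\mathcal A^1\boxtimes T_{\ge1}$ which solves the Maurer–Cartan equation modulo $J$, and whose linear part is $\sum_v\tilde u_v\otimes v$ for cocycles $\tilde u_v$ representing the $u_v$.*

*Proof.* Run Kadeishvili's induction [Kad] on inputs from $H^{>0}$. It requires only that $H$ be free. The classes it produces have degree at least two, so it gives an $A_\infty$-structure on $H^{>0}$ and a morphism to $\mathcal A$. Adjoin the strict units. Then set $t_i=0$ in the resulting Maurer–Cartan element. ∎

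### 2.3 The ideal of a relation

**Lemma 2.2.** *Let $s=1$, and let $\rho$ have quadratic part $\omega=\sum_{i=1}^g[x_i,y_i]$ with $g\geq 1$.*

1. *As filtered modules, $T=J\oplus N$, where $N$ is the closed span of the words not containing $y_1x_1$. The graded pieces of $J$ are free of finite rank.*
2. *If $h\in R$ is a non-zero-divisor, then $J\cap hT=hJ$.*
3. *If $\sigma\in J$ has quadratic part $c\,\omega$ with $c\in R^\times$, then $H(\sigma)\cong H(\rho)$.*

*Proof.* Work first in $T/T_{\ge n}$. Order the words so that shorter words are larger, and order words of equal length lexicographically, with $y_1$ the largest letter. The equation $\rho=0$ rewrites $y_1x_1$ in terms of smaller words. This rule has no self-overlap and never shortens a word.

By the diamond lemma [Ber], the words of length less than $n$ which avoid $y_1x_1$ form a basis of $T/(J+T_{\ge n})$. Passing to the limit gives (1), and (2) follows.

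The same rewriting expresses $\sigma\in J$ as a convergent sum $\sum_j a_j\rho b_j$. Comparing quadratic parts shows that $\sum_j a_jtb_j$ equals $ct$ plus longer words. So $t\mapsto\sum_j a_jtb_j$ defines an isomorphism of dual bar constructions. This proves (3). ∎

## 3 Traces of relations

Let $|T|$ be the quotient of $T$ by the closed span of the commutators, and let $\tau\colon T\to|T|$ be the projection. In each degree, $|T|$ is the free module on the cyclic words. Automorphisms of $T$ act on $|T|$.

Suppose that $R$ is torsion-free, and extend scalars to $R\otimes\mathbb Q$. The Baker–Campbell–Hausdorff formula gives
$$
\tau\log(ab)=\tau\log a+\tau\log b\qquad(a,b\in1+T_{\ge1}). \tag{4}
$$
Since $\tau((xy)^n)=\tau((yx)^n)$, equations (1) and (4) imply
$$
\tau\,\ell_h(\rho_h)=0 \tag{5}
$$
over $\mathbb Q[h]$.

### 3.1 A normal form

**Proposition 3.1.** *Let $\rho,\rho'\in T^S_{\ge2}$ have the same quadratic part $\omega$, with $(\omega_{vw})$ invertible. Assume one of the following:*

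(a) *$\tau\rho=\tau\rho'=0$;*

(b) *$R$ is torsion-free, $h\in R$, and $\tau\ell_h(\rho)=\tau\ell_h(\rho')=0$.*

*Then some automorphism of $T$, defined over $R$ and tangent to the identity, carries $\rho$ to $\rho'$.*

*Proof.* In both cases $\tau\omega=0$, so $\omega_{vw}=-\omega_{wv}$.

Suppose that $\rho$ and $\rho'$ agree in degrees less than $d$, where $d\ge3$. Let $\delta$ be the part of $\rho'-\rho$ of degree $d$. We claim that $\tau\delta=0$. This is clear in case (a). In case (b), the series $\rho^n$ and $\rho'^n$ agree through degree $d$ for every $n\ge2$. So $\tau\delta$ vanishes over $R\otimes\mathbb Q$, and hence over $R$.

The kernel of $\tau$ on closed paths of length $d$ is spanned by the differences between a path and its rotation by one step. Therefore
$$
\delta=\sum_v[v,c_v],
$$
where $c_v$ is a combination of paths of length $d-1$ running opposite to $v$.

Consider a substitution $w\mapsto w+\eta_w$, where $\eta_w$ has degree $d-1$ and the same endpoints as $w$. It leaves $\rho$ unchanged below degree $d$. In degree $d$ it adds
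$$
\sum_{v,w}\omega_{vw}(v\eta_w+\eta_vw)=\sum_v\Bigl[v,\sum_w\omega_{vw}\eta_w\Bigr].
$$
Since $(\omega_{vw})$ is invertible, we can solve $\sum_w\omega_{vw}\eta_w=c_v$. The two relations then agree through degree $d$.

Both hypotheses are preserved by automorphisms, so we may continue. The substitutions converge. ∎

### 3.2 When is $H_g(h)$ formal?

Let $\Pi=\mathbb Z\langle x_1,y_1,\dots,x_g,y_g\rangle/(\omega)$ and $\Lambda=\Pi/[\Pi,\Pi]$. We use the following case of Schedler's theorem [Sch].

> For $g\ge2$ and $p$ prime, the element $r=\tau(\omega^p)/p$ is an integral combination of cyclic words. The torsion subgroup of $\Lambda$ in degree $2p$ is cyclic of order $p$, generated by the image of $r$.

**Proposition 3.2.** *Let $R$ be a $\mathbb Z_{(p)}$-algebra and $h\in R$. Then $H_g(h)$ is formal if and only if $g=1$ or $h^{p-1}\in pR$.*

*Proof.* For $g=1$ we have $\rho_h=\omega\,(1+hy_1x_1)^{-1}$, and (3) applies.

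Suppose that $h^{p-1}\in pR$. By base change we may take $R$ to be the torsion-free ring $\mathbb Z_{(p)}[h,w]/(h^{p-1}-pw)$. Since $n-1\ge(p-1)v_p(n)$, the series (2) has coefficients in $R$. Thus $\ell_h(\rho_h)$ is $\rho_h$ times a unit of $T$. It has trace zero by (5). Proposition 3.1(a) and (3) give $H_g(h)\cong H(\omega)$.

Conversely, let $g\ge2$. The truncated logarithm
$$
\rho'=\sum_{1\le n<p}\frac{(-h)^{n-1}}n\rho_h^{\,n}
$$
is $\rho_h$ times a unit. By (5),
$$
\tau\rho'=-(-h)^{p-1}r+(\text{terms of degree}>2p). \tag{6}
$$
This identity holds over $\mathbb Z_{(p)}[h]$, and therefore over $R$.

Suppose that $H(\rho')$ is formal. Then there is an $A_\infty$-isomorphism $H(\omega)\to H(\rho')$, because both algebras are minimal and free over $R$. Its linear part is an automorphism of the graded algebra $H(\omega)$, so we may assume that it is the identity.

Restricting to inputs of positive degree and dualizing, we obtain an automorphism $\phi$ of $T$, tangent to the identity, such that $\phi\rho'$ lies in the closed ideal generated by $\omega$. Applying $\phi$ does not change the leading term of (6). Hence $h^{p-1}r$ vanishes in $\Lambda_{2p}\otimes R$.

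The torsion subgroup of the finitely generated group $\Lambda_{2p}$ is a direct summand. So $h^{p-1}$ vanishes in $R/pR$. ∎

## 4 Recognizing $H_g(h)$

Let $\pi=\langle a_1,b_1,\dots,a_g,b_g\mid\prod_i a_ib_ia_i^{-1}b_i^{-1}\rangle$ be the fundamental group of $\Sigma$. Let $C^*(\pi,R)$ be its algebra of inhomogeneous cochains.

For a 1-cochain $\alpha$ with values in an associative algebra,
$$
(d\alpha+\alpha^2)(\gamma,\gamma')=\alpha(\gamma)+\alpha(\gamma')+\alpha(\gamma)\alpha(\gamma')-\alpha(\gamma\gamma').
$$
So $\alpha$ solves the Maurer–Cartan equation exactly when $1+\alpha$ is multiplicative.

**Theorem 4.1.** *Let $R$ be a torsion-free local ring and $h\in R$ a non-zero-divisor. Let $\mathcal A$ be a dg $R$-algebra whose cohomology algebra is isomorphic to $H^*(\Sigma;R)$. Suppose given a homotopy-commutative square of dg $R$-algebras*
$$
\begin{array}{ccc}
\mathcal A&\xrightarrow{\ f\ }&C^*(\pi,R)\\
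\downarrow&&\downarrow\\
\mathcal N&\longrightarrow&C^*(\pi,R/h),
\end{array}
$$
*in which the right-hand arrow is reduction modulo $h$. Assume that $H^2(\mathcal N)=0$ and that $h$ kills the cokernel of $H^2(f)$. Then $\mathcal A\simeq H_g(h)$.*

*Proof.* Replace $\mathcal A$ by a cofibrant algebra and $\mathcal A\to\mathcal N$ by a cofibration. By the homotopy extension property, we can change the bottom arrow within its homotopy class so that the square commutes strictly.

Since $H^2(\mathcal N)=0$, the map $H^2(f)$ vanishes modulo $h$. Together with the hypothesis on its cokernel, this gives
$$
\operatorname{im}H^2(f)=h\,H^2(\pi,R). \tag{7}
$$

Choose a symplectic basis of $H^1(\mathcal A)$, and take $\rho$, $J$ and $\alpha$ as in Lemma 2.1. Then $1+f(\alpha)$ is a homomorphism
$$
\psi\colon\pi\to1+T_{\ge1}/J .
$$

*Step 1. Modulo $h$, the homomorphism $\psi$ lifts to $T$.* Let $\beta$ be the image of $\alpha$ in $\mathcal N^1\widehat\otimes T_{\ge1}$. Its curvature $F=d\beta+\beta^2$ has coefficients in $J$.

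Put $J_n=J\cap T_{\ge n}$, and suppose that $F$ has coefficients in $J_n$. The Bianchi identity $dF=F\beta-\beta F$ shows that $F$ defines a cocycle in $\mathcal N^2\otimes(J_n/J_{n+1})$. The module $J_n/J_{n+1}$ is free and $H^2(\mathcal N)=0$, so this cocycle is exact. By adding an element of $\mathcal N^1\otimes J_n$ to $\beta$, we may arrange that $F$ has coefficients in $J_{n+1}$.

In the limit we obtain a Maurer–Cartan element congruent to $\beta$ modulo $J$. Its image in $C^*(\pi,R/h)$ gives a homomorphism
$$
\bar\psi\colon\pi\to1+T_{\ge1}/h,
$$
which agrees with $\psi$ modulo $J+hT$.

*Step 2. A new relation.* Choose $\tilde a_i,\tilde b_i\in1+T_{\ge1}$ which lift the values of both $\psi$ and $\bar\psi$ on $a_i,b_i$. Put
$$
\zeta=\prod_i\tilde a_i\tilde b_i\tilde a_i^{-1}\tilde b_i^{-1}.
$$
Then $\zeta-1\in J\cap hT$. By Lemma 2.2(2), we have $\zeta=1+h\sigma$ with $\sigma\in J$.

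The linear part of $\tilde a_i$ is $\sum_vf(u_v)(a_i)\,v$, and similarly for $\tilde b_i$. The usual formula for the cup product on a surface shows that the quadratic part of $\zeta$ is
$$
\pm\sum_{v,w}\bigl\langle f(u_v)\smile f(u_w),[\Sigma]\bigr\rangle\,vw
=\pm\bigl\langle f(\varepsilon),[\Sigma]\bigr\rangle\,\omega .
$$
By (7), the quadratic part of $\sigma$ is $c\,\omega$ for a unit $c$. Lemma 2.2(3) now gives
$$
\mathcal A\simeq H(\rho)\cong H(\sigma).
$$

*Step 3. Normal form.* Rescale the $x_i$ so that $c=1$. Since $\zeta$ is a product of commutators, (4) gives $\tau\log\zeta=0$. Since $h$ is a non-zero-divisor, it follows that $\tau\ell_h(\sigma)=0$.

By (5) and Proposition 3.1(b), an automorphism of $T$ carries $\sigma$ to $\rho_h$. ∎

# Part II. Cochains on curves

## 5 $A_{\mathrm{inf}}$-cochains

### 5.1 The cohomology ring

Write $A=A_{\mathrm{inf}}$. It is a torsion-free local domain. We identify $\mathfrak X$ with its $p$-adic completion, whose underlying space is noetherian of dimension one. Let $X$ be the adic generic fibre, and let $\nu\colon X_{\text{proét}}\to\mathfrak X_{\mathrm{Zar}}$ be the natural map.

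Let $\mathbb A_{\mathrm{inf}}$ be the derived $p$-complete period sheaf of [BMS1]. By definition,
$$
\mathcal K=R\nu_*\mathbb A_{\mathrm{inf}},\qquad
\mathcal A=R\Gamma_{A_{\mathrm{inf}}}(\mathfrak X)=R\Gamma(\mathfrak X,L\eta_\mu\mathcal K).
$$

Choose a pseudo-uniformizer $\varpi\in\mathcal O_{K^\flat}$, and let $\mathfrak m=\bigcup_n[\varpi^{1/p^n}]A$. This is a flat ideal with $\mathfrak m^2=\mathfrak m$. We call a module or sheaf *almost zero* if $\mathfrak m$ kills it.

We use four published facts.

- **(P1)** The complex $\mathcal A$ is perfect. Its standard specializations are, as algebras, the de Rham, crystalline and Hodge–Tate cochains. After inverting $\mu$ it becomes $R\Gamma_{\text{ét}}(X,\mathbb Z_p)\otimes A[1/\mu]$ [BMS1, Theorems 1.8, 9.2 and 14.1].
- **(P2)** The map of algebras $R\Gamma_{\text{ét}}(X,\mathbb Z_p)\otimes A\to R\Gamma(\mathfrak X,\mathcal K)$ has a cone with almost zero cohomology [Scho; BMS1, Theorem 5.7].
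- **(P3)** The sheaves $\mathcal H^i(\mathcal K)$ are almost zero for $i\ge2$. Indeed, on a small affine open, $\mathcal K$ is almost quasi-isomorphic to the continuous cohomology of a module over the group $\mathbb Z_p$ [BMS1, §9].
- **(P4)** The complex $L\eta_\mu\mathcal K$ underlies the connective cover of the $\mu$-adic filtration of $\mathcal K$ for the Beilinson $t$-structure. This cover is a filtered algebra, and its $i$th graded piece is $\tau^{\le i}(\mathcal K/\mu)$ [BMS2, Theorem 5.4 and Proposition 5.8]. Moreover, $\mathcal H^i(L\eta_\mu\mathcal K)=\mathcal H^i(\mathcal K)/\mathcal H^i(\mathcal K)[\mu]$ [BMS1, Lemma 6.4].

In (P4), the construction of [BMS2] is applied to sections and then sheafified. Quotients of complexes are derived.

**Lemma 5.1.** *The algebra $H^*(\mathcal A)$ is isomorphic to $H^*(\Sigma;A)$.*

*Proof.* By (P1), the Betti numbers of $\mathcal A$ are $1,2g,1$ at both the closed point and the generic point of $\operatorname{Spec}A$. So a minimal free complex representing $\mathcal A$ has zero differential.

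The pairing on $H^1$ is perfect, because it reduces to Poincaré duality for the de Rham cohomology of the special fibre. It is alternating, because the product is graded commutative and $A$ is torsion-free. A perfect alternating form over a local ring has a symplectic basis. ∎

### 5.2 The map to the surface group

For $M\in D(A)$, put $M_*=R\operatorname{Hom}_A(\mathfrak m,M)$. This is the localization at almost quasi-isomorphisms, followed by its right adjoint. It therefore takes algebras to algebras, and $M\to M_*$ is a map of algebras when $M$ is an algebra.

**Lemma 5.2.** *The map $M\to M_*$ is an equivalence for every perfect complex $M$. Consequently,*
$$
R\Gamma(\mathfrak X,\mathcal K)_*\simeq C^*(\pi,A),\qquad
R\Gamma(\mathfrak X,\mathcal K/\mu)_*\simeq C^*(\pi,A/\mu)
$$
*as algebras, compatibly with reduction modulo $\mu$.*

*Proof.* For the first statement it suffices to take $M=A$. Both sides are derived $p$-complete, so we may reduce modulo $p$. There we have
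$$
(A/p)_*=R\varprojlim_n\ \varpi^{-1/p^n}\mathcal O_{K^\flat}.
$$
The inverse limit is $\mathcal O_{K^\flat}$. The group $\varprojlim^1$ is the cokernel of
$$
K^\flat\to\varprojlim_n K^\flat/\varpi^{-1/p^n}\mathcal O_{K^\flat}.
$$
An element of the target is a nested sequence of balls. So the cokernel vanishes by spherical completeness.

By (P2), it follows that $R\Gamma(\mathfrak X,\mathcal K)_*\simeq R\Gamma_{\text{ét}}(X,\mathbb Z_p)\otimes A$. The comparison theorems of Huber and Artin identify $R\Gamma_{\text{ét}}(X,\mathbb Z_p)$ multiplicatively with the singular cochains of $\Sigma$. Finally, $\Sigma$ is aspherical, since $g\ge1$. ∎

### 5.3 The factorization modulo $\mu$

The complex $\mathcal K/\mu$ lies in $D^{\ge0}$. Indeed, it is derived $p$-complete, and its reduction modulo $p$ is the derived direct image of the sheaf $\widehat{\mathcal O}^+_{X^\flat}/\mu$.

Thus the filtration in (P4) has no graded pieces of negative index, and its zeroth step is all of $L\eta_\mu\mathcal K$. It maps to the $\mu$-adic filtration of $\mathcal K$. Passing from zeroth steps to zeroth graded pieces gives the main geometric input.

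> There is a commutative square of sheaves of algebras
> $$
> \begin{array}{ccc}
> L\eta_\mu\mathcal K&\longrightarrow&\mathcal K\\
> \downarrow&&\downarrow\\
> \mathcal H^0(\mathcal K/\mu)&\longrightarrow&\mathcal K/\mu .
> \end{array} \tag{8}
> $$

Concretely, for a $\mu$-torsion-free complex in non-negative degrees, $(\eta_\mu\mathcal K)^n$ is contained in $\mu^n\mathcal K^n$. So the inclusion vanishes modulo $\mu$ in positive degrees. On $\mathcal H^i$, the top arrow of (8) is induced by multiplication by $\mu^i$.

*Proof of Theorem A.* Apply $R\Gamma(\mathfrak X,-)$ to (8), and then map the right-hand column to its $(-)_*$. By Lemma 5.2 we obtain a square as in Theorem 4.1, with $R=A$, $h=\mu$ and
$$
\mathcal N=R\Gamma\bigl(\mathfrak X,\mathcal H^0(\mathcal K/\mu)\bigr).
$$
This is the cohomology of one sheaf on a noetherian space of dimension one. Hence $H^2(\mathcal N)=0$, by Grothendieck's vanishing theorem.

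It remains to bound the cokernel of $H^2(f)$. Let $\mathcal Q$ be the cone of the top arrow of (8). That arrow is bijective on $\mathcal H^0$, because $\mathcal K/\mu\in D^{\ge0}$. On $\mathcal H^1$ it is injective, with cokernel $\mathcal H^1(\mathcal K)/\mu\mathcal H^1(\mathcal K)$. In higher degrees, both sides are almost zero by (P3) and (P4).

So $\mathcal Q$ is almost quasi-isomorphic to a single sheaf of $A/\mu$-modules placed in degree one. It follows that $\mu$ kills the cohomology of $R\Gamma(\mathfrak X,\mathcal Q)_*$. Since $\mathcal A$ is perfect, we have $\mathcal A=\mathcal A_*$, and so this complex is the cone of $f$. Therefore $\mu$ kills the cokernel of $H^2(f)$.

Lemma 5.1 and Theorem 4.1 now prove clause (1). Clause (2) follows from Proposition 3.2.

For clause (3), note that
$$
\tilde\xi=1+q+\dots+q^{p-1}\equiv\mu^{p-1}\pmod p .
$$
The de Rham specialization kills $\mu$, and the Hodge–Tate specialization kills $\tilde\xi$. In $A_{\mathrm{crys}}$ we have $\tilde\xi=\varphi(\xi)\equiv\xi^p\equiv0$ modulo $p$, where $\xi$ is the standard generator of $\ker\theta$ and has divided powers. So clause (2) gives formality in these three cases.

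On the other hand, $A/p$ is a domain in which $\mu\ne0$. So $\mathcal A$ is not formal when $g\ge2$. ∎

## 6 De Rham cochains with coefficients

We keep the notation of Theorem B.

### 6.1 A Čech model

Choose a sufficiently ample line bundle on $C$. It has sections $s_0,s_1$ without common zeros such that the divisor $D$ of $s_0$ is étale over $R$. To find them, use Bertini's theorem on the closed fibre (or [Poo] if $k$ is finite) and lift the sections.

Let $U_j=\{s_j\ne0\}$ and $U_{01}=U_0\cap U_1$. Let $\mathcal A$ be the Čech–de Rham algebra of $\mathcal End\,E$ for this affine cover. It lies in degrees $0,1,2$. An element of $\mathcal A^1$ is a triple $(\gamma,A_0,A_1)$, where $\gamma$ is an endomorphism over $U_{01}$ and $A_j$ is an endomorphism-valued 1-form on $U_j$.

Write $\int\colon\Omega^1(U_{01})\to R$ for the sum of the residues along $D$. It kills exact forms, and also forms which extend to $U_0$ or to $U_1$.

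**Lemma 6.1.** *The algebra $H^*(\mathcal A)$ is of surface type. Its generators in degree two can be represented by elements $\varepsilon_i\in e_i\mathcal A^2e_i$ with $\int\operatorname{tr}\varepsilon_i=1$.*

*Proof.* Each $e_i\mathcal Ae_j$ is a perfect complex. By Serre duality, $\int\operatorname{tr}$ defines a perfect pairing on the cohomology of the closed fibre. If $i\ne j$, that cohomology lies in degree one, so $H^*(e_i\mathcal Ae_j)$ is free.

If $i=j$, the cohomology of the closed fibre has dimension one in degrees zero and two. The cocycle $e_i$ forces the first differential of a minimal free model to vanish. The map $\int\operatorname{tr}\colon H^2(e_i\mathcal Ae_i)\to R$ is surjective, because $\operatorname{tr}$ is surjective and $H^1(C,-)$ is right exact. This forces the second differential to vanish.

Thus the cohomology is free. The pairing is perfect because it is so over $k$. ∎

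We have $\mathcal A^2=d\mathcal A^1\oplus\bigoplus_iR\varepsilon_i$. Starting from the linear term $\sum_v\tilde u_v\otimes v$, we can therefore solve
$$
d\alpha+\alpha^2=\sum_i\varepsilon_i\otimes\rho_i \tag{9}
$$
degree by degree, for $\alpha\in\mathcal A^1\boxtimes T_{\ge1}$ and $\rho\in T^S_{\ge2}$.

Since $\mathcal A^{\ge3}=0$, the element $\alpha+\sum_i\varepsilon_i\otimes t_i$ solves the Maurer–Cartan equation. It defines a quasi-isomorphism $H(\rho)\to\mathcal A$.

### 6.2 The trace of the relation

Write $\alpha=(\gamma,A_0,A_1)$ and $G=1+\gamma$. Choose the Čech signs so that (9) reads
$$
\nabla G+A_0G-GA_1=\sum_i\varepsilon_i\otimes\rho_i . \tag{10}
$$
Let $\operatorname{Tr}=\operatorname{tr}\otimes\tau$.

**Lemma 6.2.** *One has $\int\operatorname{Tr}(\nabla G\cdot G^{-1})=0$ in $|T|$.*

*Proof.* We may pass to the strict henselization of $R$, over which $D$ is a disjoint union of sections. Near one of them, choose a coordinate $z$ and trivialize each $E_i$. Then $\nabla G=\lambda\,dG+[B,G]$ for a matrix-valued form $B$, and $\operatorname{Tr}([B,G]G^{-1})=0$.

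It remains to show that $\operatorname{Tr}(dG\cdot G^{-1})$ has zero residue. Each coefficient of $G$ is a matrix over $R((z))$. Lift these matrices along a surjection onto $R$ from a torsion-free ring. After tensoring with $\mathbb Q$, the form becomes $d\operatorname{Tr}\log G$, whose residue is zero.

Since $|T|$ is free in each degree, the residue vanishes over the torsion-free ring. It therefore vanishes over $R$. ∎

*Proof of Theorem B.* Multiply (10) on the right by $G^{-1}$ and apply $\int\operatorname{Tr}$. The first term vanishes by Lemma 6.2. The other two give $\int\operatorname{Tr}A_0$ and $-\int\operatorname{Tr}A_1$, which vanish because these forms extend to $U_0$ and $U_1$.

Write $G^{-1}=\sum_wG'_w\otimes w$, the sum being over paths. The right side becomes $\sum_i\tau(\rho_iu_i)$, where
$$
u_i=\sum_{w\in e_iTe_i}\Bigl(\int\operatorname{tr}(\varepsilon_iG'_w)\Bigr)w\ \in\ e_i+T_{\ge1}.
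$$
Thus $u=\sum_i u_i$ is a unit of $T^S$, and $\tau(\rho u)=0$.

The quadratic part of $\rho u$ is $\omega$, so $\tau\omega=0$ as well. Proposition 3.1(a) carries $\rho u$ to $\omega$. By (3),
$$
\mathcal A\simeq H(\rho)\cong H(\rho u)\cong H(\omega).\qquad\text{∎}
$$

*Proof of Corollary 1.1.* A smooth projective curve over $k$ lifts to $W(k)$, and its crystalline cochain algebra is the de Rham algebra of the lift. Theorem B with $E=(\mathcal O,d)$ gives (1).

For (2), write $F=\bigoplus E_i^{\oplus n_i}$ with the $E_i$ stable and pairwise non-isomorphic. The quasi-isomorphism in Theorem B respects idempotents, so the Čech algebra of $F$ is also formal.

By the formula on the left of (10), the Maurer–Cartan groupoid of this algebra is the deformation groupoid of $F$. Maurer–Cartan groupoids of associative dg algebras are invariant under quasi-isomorphism over any field [ELO]. For the cohomology algebra, the Maurer–Cartan equation is $u^2=0$, and the gauge group is the formal completion of $\operatorname{Aut}F$. ∎
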